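\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, parskip, amsthm, fullpage, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}

\title{The whole ancestral tree of a particle filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the genealogical tree spanned by all $N$ particles of a sequential Monte Carlo algorithm.
For mixing models with nondegenerate weights, and for every resampling scheme whose errors are of Monte Carlo order, we prove that its height is of order $N$, as conjectured by Koskela, Jenkins, Johansen and Span\`o.
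For multinomial, residual, stratified and systematic resampling, under mild regularity of the weights and without shuffling, the whole tree converges to the Kingman coalescent on an explicit deterministic clock.
We obtain the limit law of the height and the exact leading term of the storage cost.
Mixing cannot be dropped: for every $\gamma < 2$ there is a four-state model with bounded weights whose tree reaches height $N^\gamma$.
The $N \log N$ bound of Jacob, Murray and Rubenthaler is therefore false in the generality in which it was stated.
\end{abstract}

\section{Introduction}

Sequential Monte Carlo (SMC) methods approximate a sequence of distributions by a population of particles which move, receive weights and are resampled; see \cite{DM04} for background.
Resampling gives the population a family tree.
The height of that tree is the lag beyond which all particle trajectories coincide, and its number of nodes is the memory needed to store them.
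This paper determines both quantities, and the limiting shape of the tree, for the resampling schemes used in practice.

Let $E$ be a measurable space.
For $t \geq 1$ let $K_t$ be a Markov kernel on $E$ and let $g_t : E \to (0,1]$ be a potential.
The first kernel $K_1(y,\cdot)$ does not depend on $y$, and serves as the initial law.
In a bootstrap particle filter $K_t$ is the transition kernel of the hidden state and $g_t$ is proportional to the likelihood of the $t$th observation, which we regard as fixed.
Generation $0$ is an arbitrary list $Y_0 = (Y_0^{(1)}, \ldots, Y_0^{(N)})$, and $\calF_t$ contains all randomness used up to generation $t$.
Generation $t$ is produced as follows.
\begin{enumerate}
\item Draw $X_t^{(i)} \sim K_t(Y_{t-1}^{(i)}, \cdot)$ independently for $i = 1, \ldots, N$.
\item Set $\lambda_t^N := N^{-1} \sum_i g_t(X_t^{(i)})$ and $W_t^{(i)} := g_t(X_t^{(i)}) / \lambda_t^N$.
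\item Draw integers $\nu_t^{(i)} \geq 0$ with sum $N$ such that $\E[\nu_t^{(i)} | \calF_{t-1}, X_t] = W_t^{(i)}$.
\item Let $Y_t$ consist of $\nu_t^{(1)}$ copies of $X_t^{(1)}$, followed by $\nu_t^{(2)}$ copies of $X_t^{(2)}$, and so on.
\end{enumerate}
The copies of $X_t^{(i)}$ are the \emph{children} of individual $i$ of generation $t-1$.
By Step 4, the descendants of an interval of indices form an interval.
Schemes which sort or shuffle the particles are included, since this can be made part of Step 3.

Four versions of Step 3 are standard \cite{DCM05}.
In \emph{multinomial} resampling, $N$ children choose their parents independently, in proportion to the weights.
\emph{Residual} resampling gives $\lfloor W_t^{(i)} \rfloor$ children to individual $i$, and allocates the rest multinomially in proportion to the fractional parts.
The other two schemes lay intervals of lengths $W_t^{(1)}, \ldots, W_t^{(N)}$ end to end on $(0,N]$, and let $\nu_t^{(i)}$ be the number of points $k - U_k$, $k = 1, \ldots, N$, in the $i$th interval.
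The $U_k$ are uniform on $(0,1)$ and drawn afresh in each generation.
They are independent in \emph{stratified} resampling \cite{Kit96}, and all equal in \emph{systematic} resampling \cite{CCF99}.

Let $A_{s,t}$ be the number of individuals of generation $s$ with descendants in generation $t$.
The height and the size of the tree at time $T$ are
\begin{equation*}
H_T := \inf\{ r : A_{T-r,T} = 1 \} \wedge T, \qquad S_T := \sum_{s=0}^T A_{s,T}.
\end{equation*}
For multinomial resampling, Jacob, Murray and Rubenthaler \cite{JMR15} stated the bounds $\E H_T \leq C N \log N$ and $\E S_T \leq T + C N \log N$, uniformly in $T$, assuming only that the potentials are bounded above and below.
They left other schemes as an open problem.
Koskela, Jenkins, Johansen and Span\`o \cite{KJJS20} proposed the Kingman coalescent as the limiting genealogy of a sample of fixed size in a mixing model, and the theory was developed in \cite{BJJK21, BJJK23}.
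Those arguments used a backward transition formula which Rubenthaler showed to fail when fitness is inherited.
The corrected theorem \cite{KJJS24} covers fixed samples under multinomial and stratified resampling, on a random clock defined by the conditional merger probabilities of the sample.

The simulations in \cite[Section 3]{KJJS20} led to two conjectures: that the tree of all $N$ particles has height $O(N)$, and that the coalescent description holds for all four schemes.
The first does not follow from results on fixed samples, which cannot detect a small family that survives for a long time.
The second is most delicate for systematic resampling, whose error need not even vanish if the input is badly ordered \cite{DCM05, GCW19}; see also \cite{GR08}.
For stratified resampling, Flenghi and Jourdain \cite{FJ23} found the asymptotic variance of one step from independent particles, but their formula for later steps rests on a conjecture.

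We prove both conjectures of \cite{KJJS20} for mixing models with nondegenerate weights.
Theorem \ref{height_thm} gives height of order $N$ for a broad class of schemes.
Theorem \ref{kingman_thm} gives the coalescent limit of the whole tree for the four standard schemes, and Theorem \ref{size_thm} gives the leading term of its size.
For stratified and systematic resampling, the coalescent clock is exactly the limiting variance of the log-likelihood estimate (Corollary \ref{lognormal_cor}).
Theorem \ref{tall_thm} shows that under bounded potentials alone the height can be almost $N^2$, so that both the $O(N)$ bound and the bounds of \cite{JMR15} fail.

All our arguments run forwards in time, which avoids the dependence problem mentioned above.
We weight each individual by its reproductive value, a classical device which Tough \cite{Tou21} used to obtain a Wright--Fisher limit for Fleming--Viot particle systems.
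Small families are handled by Laplace transforms, as in Kolmogorov's estimate for critical branching processes.
For stratified and systematic resampling, the role of uniformly distributed fractional parts was identified in \cite{GR08, FJ23}.
We make such a fractional part exactly uniform by exchanging weight between two groups of particles, which leaves the normalisation unchanged (Lemma \ref{exchange_lem}).

Section \ref{height_sec} proves the height bound, and Section \ref{limit_sec} the limit theorems.
Section \ref{example_sec} contains the counterexample and Section \ref{discussion_sec} a discussion.
The calculations specific to each resampling scheme are in the Appendix.

We write $[N] := \{1, \ldots, N\}$, $\{x\}$ for the fractional part of $x$, and $\|f\|$ for the supremum norm.
Constants $c, C \in (0,\infty)$ may change from line to line, and never depend on $N$ or on time.

\section{The height bound}\label{height_sec}

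Let $\pi_0$ be any probability measure on $E$, and define recursively
\begin{equation*}
\lambda_t := \pi_{t-1} K_t g_t, \qquad w_t := g_t / \lambda_t, \qquad Q_t f := K_t(w_t f), \qquad \pi_t := \pi_{t-1} Q_t,
\end{equation*}
and $Q_{s,t} := Q_{s+1} \cdots Q_t$.
In filtering, $\pi_t$ is the filtering distribution and $Z_T := \prod_{t \leq T} \lambda_t$ is the likelihood, which is estimated by $Z_T^N := \prod_{t \leq T} \lambda_t^N$.

\textbf{Standing assumption} (except in Section \ref{example_sec}): There is $\eps \in (0,1)$ such that, for all $t$, $y$ and $y'$,
\begin{gather}
\eps \leq g_t \leq 1, \qquad K_t(y,\cdot) \geq \eps K_t(y',\cdot), \label{mixing} \\
\Var_{K_t(y,\cdot)}(g_t) \geq \eps, \label{nondegenerate} \\
\E\Bigg[ \Bigg( \sum_{i \in I} \alpha_i (\nu_t^{(i)} - W_t^{(i)}) f(X_t^{(i)}) \Bigg)^4 \Bigg| \calF_{t-1} \Bigg] \leq \frac{|I|^2}{\eps}. \label{resampling}
\end{gather}
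Here \eqref{resampling} is required for all $N$, all $\|f\| \leq 1$, and all $\calF_{t-1}$-measurable intervals $I \subseteq [N]$ and coefficients $|\alpha_i| \leq 1$.

\begin{rmk}\label{schemes_rmk}
Condition \eqref{mixing} is the mixing condition of \cite{KJJS20}, for potentials which depend on the current state.
Some condition like \eqref{nondegenerate} is needed, because with constant potentials residual, stratified and systematic resampling never merge two lineages.

Condition \eqref{resampling} holds, after decreasing $\eps$, whenever the children choose their parents conditionally independently.
Indeed, the sum then consists of independent, centred, bounded terms with total variance at most $\sum_{i \in I} W_t^{(i)} \leq |I| / \eps$.
This covers multinomial and residual resampling, and stratified resampling in any order, including the sorted version of \cite{GCW19}.
Systematic resampling is covered by Lemma \ref{exchange_lem}, under condition \eqref{smooth} below.
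\end{rmk}

We use two classical consequences of \eqref{mixing} \cite{DMG01}:
\begin{equation}\label{semigroup}
\eps \leq Q_{s,t} 1 \leq \eps^{-1}, \qquad \|Q_{s,t} f\| \leq C (1 - \eps^2)^{t-s} \|f\| \quad \text{if } \pi_t f = 0.
\end{equation}
The first holds because $Q_{s,t}1(y) \geq \eps Q_{s,t}1(y')$ and $\pi_s Q_{s,t} 1 = 1$.
The second holds because $f \mapsto Q_{s,t} f / Q_{s,t} 1$ is a product of $t-s$ Markov kernels $P$, each with $P(y,\cdot) \geq \eps^2 P(y',\cdot)$.

Fix a horizon $T$; all generations considered below are at most $T$.
The \emph{reproductive value} $h_t := Q_{t,T} 1$ satisfies $Q_t h_t = h_{t-1}$, $\pi_t h_t = 1$ and $h_T = 1$.
For a set $B$ of individuals of generation $t$, put
\begin{equation*}
m_t(B) := \sum_{i \in B} h_t(Y_t^{(i)}), \qquad m_t := m_t([N]), \qquad \zeta_{s,t} := \prod_{s < j \leq t} \frac{\lambda_j^N}{\lambda_j}.
\end{equation*}
The \emph{mass} $m_t(B)$ lies between $\eps |B|$ and $|B| / \eps$.
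The noise due to one individual is
\begin{align}
\xi_t^{(i)}(f) &:= \zeta_{t-1,t} \nu_t^{(i)} f(X_t^{(i)}) - Q_t f(Y_{t-1}^{(i)}) \nonumber \\
&\phantom{:}= \big[ (w_t f)(X_t^{(i)}) - Q_t f(Y_{t-1}^{(i)}) \big] + \zeta_{t-1,t} (\nu_t^{(i)} - W_t^{(i)}) f(X_t^{(i)}). \label{split}
\end{align}
Given $\calF_{t-1}$, the square brackets are independent and centred, and the last term is centred even given $X_t$.
So, with $I$ and $\alpha$ as in \eqref{resampling},
\begin{equation}\label{fourth}
\E\Bigg[ \Bigg( \sum_{i \in I} \alpha_i \xi_t^{(i)}(f) \Bigg)^4 \Bigg| \calF_{t-1} \Bigg] \leq C \|f\|^4 |I|^2.
\end{equation}
Write $\xi_t(B) := \sum_{i \in B} \xi_t^{(i)}(h_t)$.
If $B'$ is the set of children of $B$, then
\begin{equation}\label{mass}
\zeta_{t-1,t} \, m_t(B') = m_{t-1}(B) + \xi_t(B).
\end{equation}

Let $\calB_{s,t}(M)$ be the event that $\zeta_{s,j} \notin [1/M, M]$ for some $s \leq j \leq t$, and set $M_0 := e / \eps^2$.

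\begin{lem}\label{zeta_lem}
Let $x := (t-s)/N$ and $M \geq M_0$. Then
\begin{equation*}
\E\Big[ \max_{s \leq j \leq t} \Big| \log \frac{\zeta_{s,j} m_j}{m_s} \Big| \,\Big|\, \calF_s \Big] \leq C (\sqrt{x} + x), \qquad \bbP(\calB_{s,t}(M) | \calF_s) \leq \frac{C (\sqrt{x} + x)}{\log(M \eps^2)}.
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{mass}, $\zeta_{s,j} m_j / m_s = \prod_{s < k \leq j} (1 + d_k)$, where $d_k := \xi_k([N]) / m_{k-1}$.
These are martingale differences with conditional variances at most $C/N$.
Also $\eps^3 \leq 1 + d_k \leq \eps^{-3}$, so $\log(1 + d_k) = d_k + O(d_k^2)$.
Doob's inequality gives the first bound.
The second follows by Markov's inequality, since $\eps^2 \leq m_j / m_s \leq \eps^{-2}$.
\end{proof}

The next lemma shows that the noise of Step 1 alone eliminates small families, however the resampling is done.
Put $b_t := \inf_y \Var_{K_t(y,\cdot)}(w_t h_t)$.

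\begin{lem}\label{survival_lem}
We have $b_T \geq c$, and $b_t + b_{t+1} \geq c$ for $t < T$.
Moreover, for $s < t$, $M \geq 1$ and any $\calF_s$-measurable set $B$ in generation $s$,
\begin{equation*}
\bbP\big( \{ B \text{ has descendants in generation } t \} \setminus \calB_{s,t}(M) \,\big|\, \calF_s \big) \leq \frac{C M^2 |B|}{t-s}.
\end{equation*}
\end{lem}
\begin{proof}
Since $h_t = K_{t+1}(w_{t+1} h_{t+1})$, Jensen's inequality and \eqref{mixing} give
\begin{equation*}
|h_t(y) - h_t(y')|^2 \leq \eps^{-1} \Var_{K_{t+1}(y',\cdot)}(w_{t+1} h_{t+1}).
\end{equation*}
As $\pi_t h_t = 1$, it follows that $\|h_t - 1\| \leq C b_{t+1}^{1/2}$.
Comparing the standard deviations of $w_t h_t$ and $w_t$, we get $b_t^{1/2} \geq \eps^{1/2} - C b_{t+1}^{1/2}$ from \eqref{nondegenerate}.
Together with $h_T = 1$, this proves the first assertion.

Fix $j$ and $y$, and let $\psi(x) := -\log K_j(e^{-x w_j h_j})(y)$.
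This function is concave, with $\psi(0) = 0$ and $\psi'(0) = h_{j-1}(y)$.
Since $w_j h_j$ is bounded, $\psi'' \leq -c b_j$ on $[0,1]$.
As $\psi(x)/x$ is nonincreasing,
\begin{equation}\label{laplace}
\psi(x) \leq x h_{j-1}(y) (1 - c b_j x_0) \qquad \text{whenever } 0 < x_0 \leq x \wedge 1,
\end{equation}
where we take $c$ so small that $c b_j \leq 1/2$.

Let $B_j$ be the descendants of $B$ in generation $j$, and $z_j := \zeta_{s,j} m_j(B_j)$.
Then
\begin{equation*}
\E[z_j | \calF_{j-1}, X_j] = \zeta_{s,j-1} \sum_{i \in B_{j-1}} (w_j h_j)(X_j^{(i)}).
\end{equation*}
Apply Jensen's inequality given $X_j$, then independence, then \eqref{laplace} with $x_0 = \theta/M$.
For $0 < \theta \leq 1$, on $\{\zeta_{s,j-1} \geq 1/M\}$, this gives
\begin{equation*}
\E[e^{-\theta z_j} | \calF_{j-1}] \geq \exp\{ -\theta (1 - c b_j \theta / M) z_{j-1} \}.
\end{equation*}
Define $\theta_t := 1$ and $\theta_{j-1} := \theta_j (1 - c b_j \theta_j / M)$.
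Then $1 - e^{-\theta_j z_j}$, stopped when $\zeta_{s,j} < 1/M$, is a nonnegative supermartingale.
It starts below $\theta_s |B| / \eps$, and on the event in the lemma it ends above $1 - e^{-\eps/M} \geq c/M$.
Finally $1/\theta_{j-1} \geq 1/\theta_j + c b_j / M$, so $\theta_s \leq C M / (t-s)$.
\end{proof}

\begin{thm}\label{height_thm}
Under the standing assumption there are $c$, $C$ and $N_0$, depending only on $\eps$, such that for all $N \geq N_0$, $s \geq 0$ and $r \geq 1$,
\begin{equation}\label{ancestor_bound}
\E[A_{s,s+r} - 1 | \calF_s] \leq \frac{C N}{r} e^{-c r / N}, \qquad \bbP(A_{s,s+r} = 1 | \calF_s) \leq C \sqrt{r/N}.
\end{equation}
Consequently $\bbP(H_T > x N) \leq C e^{-c x}$ and $\E S_T \leq T + C N \log N$ for all $T$ and $x$, and $c N \leq \E H_T \leq C N$ for all $T \geq N$.
\end{thm}
\begin{proof}
The consequences follow by summation, so we prove \eqref{ancestor_bound}.
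The horizon in the definition of $h_t$ may be taken as large as we like.
We repeatedly use
\begin{equation}\label{monotone}
A_{s,t} \leq \min(A_{s,j}, A_{j,t}), \qquad s \leq j \leq t.
\end{equation}

\textbf{Step 1: the range $r \leq N$.}
Let $a(r)$ be the least constant bounding $\E[A_{s,s+r} | \calF_s]$ for all $s$.
By Lemma \ref{zeta_lem}, fix $M$ with $\bbP(\calB_{s,s+N}(M) | \calF_s) \leq 1/8$ for all $s$.
Lemma \ref{survival_lem}, summed over singletons, bounds the contribution to $\E[A_{s,s+2r} | \calF_s]$ from outside $\calB_{s,s+2r}(M^2)$ by $C N / r$.
That event is contained in $\calB_{s,s+r}(M) \cup \calB_{s+r,s+2r}(M)$.
On the first of these, bound $A_{s,s+2r}$ by $A_{s+r,s+2r}$, and on the second by $A_{s,s+r}$.
Conditioning on $\calF_{s+r}$ gives
\begin{equation*}
a(2r) \leq C N / r + a(r)/4, \qquad r \leq N.
\end{equation*}
Since $a(1) \leq N$ and $a$ is nonincreasing, $a(r) \leq C N / r$ for $r \leq N$.

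\textbf{Step 2: the share of one family.}
Let $I_j$ be the descendants in generation $j$ of a given interval, and $p_j := m_j(I_j) / m_j$.
By \eqref{mass},
\begin{equation*}
\Delta_j := p_j - p_{j-1} = \frac{1}{(1 + d_j) m_{j-1}} \sum_{i=1}^N \big( \one_{\{i \in I_{j-1}\}} - p_{j-1} \big) \xi_j^{(i)}(h_j).
\end{equation*}
Hence, by \eqref{fourth} and \eqref{split}, conditionally on $\calF_{j-1}$,
\begin{equation}\label{share}
|\E \Delta_j| \leq \frac{C}{N}, \qquad \E \Delta_j^4 \leq \frac{C}{N^2}, \qquad \E \Delta_j^2 \geq \frac{c b_j}{N} \min(p_{j-1}, 1 - p_{j-1})^2.
\end{equation}
If $I_s$ is the first half of generation $s$, then $c \leq p_s \leq 1-c$, whereas $A_{s,s+r} = 1$ forces $p_{s+r} \in \{0,1\}$.
For $r \leq N$, \eqref{share} gives $\E[|p_{s+r} - p_s| \,|\, \calF_s] \leq C \sqrt{r/N}$.
This proves the second bound in \eqref{ancestor_bound}.

\textbf{Step 3: fixation with probability bounded below.}
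By Step 1 there is a constant $\ell$ such that $A_{s,s+N} \leq \ell$ with conditional probability at least $1/2$.
One family then has share at least $1/\ell$.
By Lemma \ref{survival_lem} and the choice of $M$, we can fix $\delta \leq 1/(2\ell)$ such that any set with share less than $\delta$ dies out within $N$ generations with conditional probability at least $1/2$.
It remains to raise the share of the chosen family from at least $2\delta$ to more than $1-\delta$.

While $p_{j-1} \in [\delta, 1-\delta]$, \eqref{share} and the inequality $e^x \geq 1 + x + x^2/2 + x^3/6$ give
\begin{equation*}
\E[e^{\theta \Delta_j} | \calF_{j-1}] \geq 1 + \beta_j, \qquad \beta_j := \frac{c \delta^2 \theta^2 b_j - C \theta}{N} - \frac{C \theta^3}{N^{3/2}}.
\end{equation*}
Fix an integer $\theta$ so large that $e^{\theta \delta} \geq 6$, and that $\beta_j + \beta_{j+1} \geq 3/N$ for all large $N$.
For large $N$, any product of $k$ consecutive factors $1 + \beta_j$ is then at least $e^{k/N}/2$.
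The process $e^{\theta p_j}$, divided by the running product of these factors, is a submartingale until $p_j$ leaves $[\delta, 1-\delta]$.
Stop it then, or after $\theta N$ generations.
If $P$ is the probability of stopping above $1-\delta$, we obtain
\begin{equation*}
e^{2 \theta \delta} \leq 2 (e^{\theta \delta} + 1 + e^{\theta} P),
\end{equation*}
so $P \geq e^{-\theta}$.
Thus $\bbP(A_{s,s+(\theta+2)N} = 1 | \calF_s) \geq e^{-\theta}/4$.

By \eqref{monotone} and iteration, $\bbP(A_{s,s+r} > 1 | \calF_s) \leq C e^{-c r/N}$.
For $t = s + r$ with $r \geq N$ we have $A_{s,t} - 1 \leq \one_{\{A_{s,t-N} > 1\}} A_{t-N,t}$.
Conditioning on $\calF_{t-N}$, using Step 1 and decreasing $c$ completes the proof.
\end{proof}

\section{The convergence theorems}\label{limit_sec}

We call the following the \emph{standard cases}.
Conditions \eqref{mixing} and \eqref{nondegenerate} hold, and the resampling is either
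\begin{itemize}
\item multinomial; or
\item residual, and $\sup_{t,y,z} K_t(y, \{|g_t - z| \leq \delta\}) \to 0$ as $\delta \to 0$; or
\item stratified or systematic, and for all $t$ and $y$ there is an interval $J \subset \mathbb{R}$ of length $\eps$ with
\begin{equation}\label{smooth}
K_t(y, \{g_t \in B\}) \geq \eps \operatorname{Leb}(B \cap J) \quad \text{for all Borel sets } B.
\end{equation}
\end{itemize}
By Remark \ref{schemes_rmk}, the standing assumption holds in each case.
All the conditions are met if, for example, $E$ is a torus, the kernels have densities uniformly bounded above and below, and the $g_t$ belong to a $C^2$-compact family of positive functions with null level sets.

The merger rate in generation $t$ will be $\sigma_t^2 / N$, where
\begin{equation}\label{sigma}
\sigma_t^2 := \int \pi_{t-1}(dy) \Var_{K_t(y,\cdot)}(w_t h_t) + V_t.
\end{equation}
The first term is common to all schemes, and $V_t$ is the contribution of resampling.
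We define it together with an auxiliary constant $\vartheta_t$.
For multinomial resampling put $q_t := w_t$, and for residual resampling $q_t := \{w_t\}$.
In both cases
\begin{equation}\label{V_multinomial}
V_t := \pi_{t-1} K_t(q_t h_t^2), \qquad \vartheta_t := \frac{(\pi_{t-1} K_t(q_t h_t))^2}{\pi_{t-1} K_t q_t}.
\end{equation}

For the other two schemes $V_t$ depends on the joint law of neighbouring particles, which are often close relatives.
We describe this law by an infinite system.
Let the \emph{stationary grid} be $\{k - U_k - \Theta : k \in \mathbb{Z}\}$, where the $U_k$ are as in the scheme and $\Theta$ is an independent uniform variable on $(0,1)$.
Its law is translation invariant, with intensity one.
The \emph{ideal step} at time $t$ acts on a sequence $y = (y_1, y_2, \ldots)$ as follows.
Draw $X_i \sim K_t(y_i, \cdot)$ independently, lay intervals of lengths $w_t(X_1), w_t(X_2), \ldots$ end to end from $0$, and let $\nu_i$ count the points of an independent stationary grid in the $i$th interval.
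The output $y'$ lists $\nu_1$ copies of $X_1$, then $\nu_2$ copies of $X_2$, and so on.
Define
\begin{equation*}
\calQ_t F(y) := \E \sum_{k=1}^{\nu_1} F(y'_k, y'_{k+1}, \ldots), \qquad \Lambda_0 := \pi_0^{\otimes \mathbb{N}}, \qquad \Lambda_t := \Lambda_{t-1} \calQ_t.
\end{equation*}
On functions of the first coordinate $\calQ_t$ acts as $Q_t$, so $\Lambda_t$ is a probability measure with first marginal $\pi_t$.
Run the ideal step from $y \sim \Lambda_{t-1}$, put $R_i := (\nu_i - w_t(X_i)) h_t(X_i)$, and set
\begin{equation}\label{V_systematic}
V_t := \E R_1^2 + 2 \sum_{k \geq 1} \E[R_1 R_{1+k}], \qquad \vartheta_t := 0.
\end{equation}

The following proposition, proved in the Appendix, contains all that we need to know about the schemes.
Let
\begin{equation*}
e_t(\ell) := \Big| \frac{m_{t-1}}{N} - 1 \Big| + \frac{1}{N} \max \sum_a \Big| \E[\xi_t(I_a)^2 | \calF_{t-1}] - \sigma_t^2 m_{t-1}(I_a) + \vartheta_t \frac{m_{t-1}(I_a)^2}{N} \Big|,
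\end{equation*}
where the maximum is over collections of at most $\ell$ disjoint intervals $I_a \subseteq [N]$, and $\ell \geq 1$.

\begin{prop}\label{variance_prop}
In the standard cases $V_t$, $\vartheta_t$ and $e_t(\ell)$ lie in $[0,C]$, and $\E e_t(\ell) \to 0$ as $t \to \infty$ and $\ell / N \to 0$, uniformly in $T \geq t$.
\end{prop}

Define the clock and its inverse by
\begin{equation*}
v(s,t) := \sum_{s < j \leq t} \sigma_j^2, \qquad v_T(r) := v(T-r,T), \qquad \tau_N(u) := \min\{r : v_T(r) \geq N u\}.
\end{equation*}
The clock is deterministic and does not depend on $N$.
By Lemma \ref{survival_lem} and Proposition \ref{variance_prop}, $c(t-s-1) \leq v(s,t) \leq C(t-s)$ and $c r \leq v_T(r) \leq C r$.

Let $(\Pi_u)_{u \geq 0}$ be the Kingman coalescent \cite{Kin82}: it starts from the partition of $\mathbb{N}$ into singletons, and each pair of blocks merges at rate one.
Write $\Pi_u^n$ for its restriction to $[n]$ and $|\Pi_u|$ for its number of blocks, which has finite mean for $u > 0$.
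It reaches one block at a time $H_\infty$ which is a sum of independent exponential variables with rates $\binom{k}{2}$, $k \geq 2$.
For a uniform sample of $n$ distinct individuals of generation $T$, let $G_r^{(n,N)}$ be the partition of $[n]$ according to their ancestors in generation $T-r$.

\begin{thm}\label{kingman_thm}
In the standard cases, let $N \to \infty$ and $T/N \to \infty$.
For each $n$,
\begin{equation*}
\big( G_{\tau_N(u)}^{(n,N)}, \; A_{T - \tau_N(u), T} \big)_{u > 0} \to \big( \Pi_u^n, \; |\Pi_u| \big)_{u > 0}
\end{equation*}
in finite-dimensional distributions.
Moreover $v_T(H_T)/N \to H_\infty$ in distribution and with all moments.
In particular, its mean tends to $2$ and its variance to $4\pi^2/3 - 12$.
\end{thm}

By an \emph{$h$-sample} from generation $t$ we mean individuals drawn independently with probabilities $h_t(Y_t^{(i)}) / m_t$.
Suppose that generation $s$ is divided into $\ell$ intervals, possibly empty, with colours $1, \ldots, \ell$ that are inherited by descendants, and let $\varphi : [\ell]^n \to [0,1]$.
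Both the intervals and $\varphi$ may be $\calF_s$-measurable.
For a partition $\eta$ of $[n]$ and $j \geq s$, give the blocks of $\eta$ the colours of an $h$-sample of size $|\eta|$ from generation $j$.
Let $\phi_j(\eta)$ be the expectation of $\varphi$ at the resulting colouring of $[n]$.

\begin{lem}\label{duality_lem}
Fix $n$ and $\ell$, and let $\Gamma$ be the generator of $\Pi^n$.
If $N \to \infty$, $s \to \infty$ and $v(s,t)/N \to u$, then $\phi_t - e^{u \Gamma} \phi_s \to 0$.
\end{lem}
\begin{proof}
For nonzero $x \in [0,\infty)^\ell$ put $|x| := \sum_a x_a$.
Let $\Psi_\eta(x)$ be the mean of $\varphi$ when the blocks of $\eta$ are coloured independently with probabilities $x_a / |x|$.
It is homogeneous of degree zero, and differentiation gives the usual moment duality identities
\begin{equation}\label{duality}
\sum_a x_a \partial_a^2 \Psi = \frac{2}{|x|} \Gamma \Psi, \qquad \sum_{a,a'} x_a x_{a'} \partial_a \partial_{a'} \Psi = 0.
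\end{equation}
Let $I_a$ be the interval of colour $a$ in generation $j-1$, and put $x_a := m_{j-1}(I_a)/N$ and $\xi_a := \xi_j(I_a)$.
By \eqref{mass} and homogeneity, $\phi_{j-1} = \E \Psi(x)$ and $\phi_j = \E \Psi(x + \xi/N)$.
Each covariance of the $\xi_a$ is a linear combination of at most four variances of unions of consecutive intervals.
Hence
\begin{equation*}
N^{-1} \E[\xi_a \xi_{a'} | \calF_{j-1}] = \sigma_j^2 x_a \one_{\{a = a'\}} - \vartheta_j x_a x_{a'} + O(e_j(1)).
\end{equation*}
The segment from $x$ to $x + \xi/N$ lies in $\{x' \geq 0 : |x'| \geq \eps^2\}$, where the derivatives of $\Psi$ are bounded.
Taylor's formula, \eqref{fourth} and \eqref{duality} therefore give
\begin{equation*}
\phi_j = (\mathrm{Id} + \sigma_j^2 \Gamma / N) \phi_{j-1} + O\big( N^{-1} \E e_j(1) + N^{-3/2} \big).
\end{equation*}
For large $N$ these matrices are stochastic, so the $O(N)$ errors add up to $o(1)$.
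The product of the matrices converges to $e^{u \Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kingman_thm}]
\textbf{Step 1: samples.}
Let $T \geq t > s_1 > \cdots > s_k \to \infty$, with $v(s_i,t)/N \to u_i$ and $0 < u_1 < \cdots < u_k$.
We show by induction on $k$ that the ancestral partitions at $s_1, \ldots, s_k$ of an $h$-sample of any size $n$ from generation $t$ converge to $(\Pi^n_{u_1}, \ldots, \Pi^n_{u_k})$.
There is nothing to prove for $k = 0$.

Fix $0 < \delta < u_1$, and choose $s \in (s_1,t)$ with $v(s_1,s)/N \to \delta$.
Colour generation $s$ by ancestors in generation $s_1$.
By Theorem \ref{height_thm} there are at most $\ell$ colours outside an event of probability $C_\delta / \ell$, on which we use a single colour instead.
Outside that event, all $k$ partitions are $\calF_s$-measurable functions of the colours of the sample.
Apply Lemma \ref{duality_lem} and let $\ell \to \infty$.
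Up to an error $o(1)$, the joint law of the partitions is then obtained by running $\Pi^n$ for time $u_1 - \delta$ and attaching its blocks to an independent $h$-sample from generation $s$.

Next divide generation $s_1$ into $\ell$ nearly equal intervals.
By Lemma \ref{duality_lem}, two members of an $h$-sample from generation $s$ descend from the same interval with probability at most $\delta + C/\ell + o(1)$.
As $\ell$ is arbitrary, the sample from generation $s$ has distinct ancestors at $s_1$ except with probability $n^2 \delta + o(1)$.
By induction, its partitions at $s_2, \ldots, s_k$ converge to those of a coalescent at times $u_i - u_1 + \delta$.
The Markov property of $\Pi^n$ and the limit $\delta \to 0$ complete the induction.

Since $h_T = 1$, an $h$-sample from generation $T$ is uniform, and it contains a repetition with probability $O(1/N)$.
This proves the convergence of $G^{(n,N)}$.

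\textbf{Step 2: a large sample finds every ancestor.}
Fix $0 < \delta < u$, and let $s := T - \tau_N(u)$ and $t := T - \tau_N(\delta)$.
Draw an $h$-sample of size $k$ from generation $t$.
Let $B$ be the individuals of generation $t$ whose ancestor in generation $s$ is not an ancestor of the sample.
The mean of $m_t(B)/m_t$ is the probability that a further sampled individual belongs to $B$.
By Step 1 and exchangeability, its limit is at most $\E|\Pi_{u-\delta}| / (k+1)$.
By Lemmas \ref{zeta_lem} and \ref{survival_lem}, the probability that $B$ has descendants in generation $T$ has limit superior at most
\begin{equation*}
\frac{C_{u,\delta} M^2}{k} + \frac{C_{u,\delta}}{\log(M \eps^2)}.
\end{equation*}
If $B$ has no such descendants, $A_{s,T}$ is at most the number of ancestors of the sample.
Letting $k \to \infty$, then $M \to \infty$, then $\delta \to 0$, we find
\begin{equation*}
\limsup_{N \to \infty} \bbP(A_{s,T} > a) \leq \bbP(|\Pi_u| > a) \qquad \text{for every } a.
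\end{equation*}
On the other hand $A_{s,T} \geq |G^{(k,N)}_{\tau_N(u)}|$, whose law tends to that of $|\Pi_u|$ as $N \to \infty$ and then $k \to \infty$.
Two ordered integer variables with the same limit law agree with probability tending to one, so
\begin{equation*}
\lim_{k \to \infty} \limsup_{N \to \infty} \bbP\big( A_{s,T} \neq |G^{(k,N)}_{\tau_N(u)}| \big) = 0.
\end{equation*}
Taking the sample of size $n$ to be part of the sample of size $k$, Step 1 gives the joint convergence.

Finally, for large $N$ we have $H_T \leq \tau_N(u)$ exactly when $A_{T-\tau_N(u),T} = 1$.
Since $H_\infty$ has a continuous law, $v_T(H_T)/N \to H_\infty$ in distribution.
The exponential tail in Theorem \ref{height_thm} gives convergence of moments.
\end{proof}

Apart from the trunk, most nodes of the tree lie at depths $1 \ll r \ll N$, about which Theorem \ref{kingman_thm} says nothing.
The same clock governs this range.

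\begin{thm}\label{size_thm}
In the standard cases, uniformly in $T \geq N$,
\begin{equation}\label{kolmogorov}
\E\Big| \frac{v_T(r)}{2N} A_{T-r,T} - 1 \Big| \to 0 \qquad \text{as } r \to \infty \text{ and } r/N \to 0,
\end{equation}
and
\begin{equation}\label{storage}
\E\Bigg| S_T - T - 2N \sum_{r=1}^N \frac{1}{v_T(r)} \Bigg| = o(N \log N).
\end{equation}
\end{thm}
\begin{proof}
Put $s := T - r$.
Fix $\kappa \geq 1$ and $\delta \in [0,1)$, let $t := T - \lceil \delta r \rceil$, and define $\theta_j := (r/\kappa + v(j,t)/2)^{-1}$ for $s \leq j \leq t$.
Let $I_j^a$ be the descendants in generation $j$ of individual $a$ of generation $s$, and
\begin{equation*}
z_j^a := \zeta_{s,j} m_j(I_j^a), \qquad \Phi_j := \sum_a (1 - e^{-\theta_j z_j^a}).
\end{equation*}
We first show that
\begin{equation}\label{Phi}
(r/N)(\Phi_t - N \theta_s) \to 0 \quad \text{in probability}.
\end{equation}
Constants in the proof of \eqref{Phi} may depend on $\kappa$.
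Thus $\theta_j$ is of order $1/r$, and $\theta_j - \theta_{j-1} = \sigma_j^2 \theta_j^2/2 + O(r^{-3})$.
Since $m_s/N \to 1$, \eqref{Phi} holds with $\Phi_s$ in place of $\Phi_t$.
By Lemma \ref{zeta_lem} and Proposition \ref{variance_prop}, $\bbP(\calB_{s,T}(M_0)) \to 0$, and $\zeta_{s,j} \to 1$ in probability, uniformly in the choice of $j$.
We may therefore stop when $\zeta_{s,j}$ leaves $[1/M_0, M_0]$.

Consider a step from $j-1$ to $j$ before stopping.
Write $\theta := \theta_j$, $\zeta := \zeta_{s,j-1}$, $z_a := z_{j-1}^a$ and $\xi_a := \xi_j(I_{j-1}^a)$, so that $z_j^a = z_a + \zeta \xi_a$.
Summing over the $A_{s,j-1}$ nonempty families, Taylor's formula gives
\begin{equation}\label{taylor}
\Phi_j - \Phi_{j-1} = \theta \zeta \sum_a e^{-\theta z_a} \xi_a + \frac{\theta^2}{2} \sum_a e^{-\theta z_a} (\sigma_j^2 z_a - \zeta^2 \xi_a^2) + \sum_a \varrho_a + O(\theta^3 N).
\end{equation}
Here $|\varrho_a| \leq C \theta^3 |\xi_a|^3 e^{-\theta z_a/2}$ if $|\zeta \xi_a| \leq z_a/2$, and $|\varrho_a| \leq C \theta^2 \xi_a^2 \leq C \theta^2 \xi_a^4 / z_a^2$ otherwise.
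As $z_a$ is comparable to $|I_{j-1}^a|$, \eqref{fourth} yields $\E[|\varrho_a| \,|\, \calF_{j-1}] \leq C \theta^2 (\theta^{1/2} z_a + 1)$.
By Theorem \ref{height_thm}, $\E A_{s,j-1} \leq C N / (j-s)$.
So the last two terms of \eqref{taylor}, summed over $j$, are $O(N r^{-3/2})$ in $L^1$.

By \eqref{fourth}, the first term is a martingale difference with variance $O(N/r^2)$, and contributes $O(\sqrt{N/r})$ in total.
The second term has $L^2$ norm $O(N/r^2)$, so replacing it by its conditional mean costs $O(N r^{-3/2})$ in total.
Since $\sum_a e^{-\theta z_a} z_a^2 / N \leq C r$, that conditional mean is at most
\begin{equation*}
C N r^{-2} \big( |\zeta - 1| + e_j(A_{s,j-1}) + r/N \big)
\end{equation*}
in absolute value.
With $\ell := \lceil N / \sqrt{r} \rceil$ we have $\E e_j(A_{s,j-1}) \leq \E e_j(\ell) + C \sqrt{r} / (j-s)$.
By Proposition \ref{variance_prop}, the conditional means therefore sum to $o(N/r)$ in $L^1$.
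This proves \eqref{Phi}.

Take $\delta = 0$.
Then $A_{s,T} \geq \Phi_T$, and letting $\kappa \to \infty$ gives the lower bound in \eqref{kolmogorov}, in probability.
For $\delta > 0$ we have
\begin{equation*}
A_{s,T} \leq \Phi_t + \sum_a e^{-\theta_t z_t^a} \one_{\{I_T^a \neq \emptyset\}}.
\end{equation*}
Discard $\calB_{s,t}(M_0) \cup \calB_{t,T}(M_0)$, which has vanishing probability.
By Lemma \ref{survival_lem} and $x e^{-x} \leq 1 - e^{-x}$, the mean of the last sum given $\calF_t$ is then at most
\begin{equation*}
\frac{C}{\delta r} \sum_a z_t^a e^{-\theta_t z_t^a} \leq \frac{C \Phi_t}{\delta \kappa},
\end{equation*}
where $C$ does not depend on $\kappa$ or $\delta$.
Letting $\kappa \to \infty$ and then $\delta \to 0$ gives the upper bound, in probability.
By \eqref{monotone}, $A_{s,T}^2 \leq A_{s,j} A_{j,T}$ for $j = s + \lfloor r/2 \rfloor$, so $\E A_{s,T}^2 \leq C (N/r)^2$ by Theorem \ref{height_thm}.
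Hence the convergence holds in $L^1$.

For \eqref{storage}, sum \eqref{kolmogorov} over $\log N \leq r \leq N / \log N$.
By Theorem \ref{height_thm} and $v_T(r) \geq c r$, the other values of $r$ contribute $O(N \log\log N)$ both to $\sum_r \E[A_{T-r,T} - 1]$ and to the main term.
\end{proof}

\begin{rmk}
When $v_T(r) \sim \sigma^2 r$, the mean height is asymptotic to $2N/\sigma^2$ and the storage cost beyond the trunk to $(2/\sigma^2) N \log N$.
Formula \eqref{sigma} also limits what a better scheme can achieve, because its first term is unaffected by resampling.
\end{rmk}

\begin{cor}\label{lognormal_cor}
In the standard cases, suppose that $N \to \infty$, $T = O(N)$ and $N^{-1} \sum_{t \leq T} (\sigma_t^2 - \vartheta_t) \to u$.
Then $\log(Z_T^N / Z_T)$ converges in distribution to a normal law with mean $-u/2$ and variance $u$.
For stratified and systematic resampling, $u = \lim v_T(T)/N$.
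\end{cor}
\begin{proof}
Since $h_0 = h_T = 1$, we have $Z_T^N / Z_T = \prod_{t \leq T} (1 + d_t)$, with $d_t$ as in Lemma \ref{zeta_lem}.
Proposition \ref{variance_prop} gives $\sum_t \E[d_t^2 | \calF_{t-1}] \to u$ in $L^1$, and \eqref{fourth} gives $\E d_t^4 \leq C / N^2$.
Hence $\sum_t d_t^2 \to u$ and $\sum_t |d_t|^3 \to 0$ in probability, and $\sum_t d_t$ is asymptotically $N(0,u)$ by the martingale central limit theorem.
Now expand the logarithm.
\end{proof}

For multinomial resampling, Corollary \ref{lognormal_cor} is due to B\'erard, Del Moral and Doucet \cite{BDD14}.

\section{A counterexample}\label{example_sec}

We now drop the standing assumption and keep only bounded potentials.

\begin{thm}\label{tall_thm}
For every $\gamma < 2$ there are $\eps > 0$, kernels $K_t$ and potentials $\eps \leq g_t \leq 1$ on a four-point space, none depending on $N$, and times $T_N$, such that under multinomial resampling
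\begin{equation*}
\bbP(H_{T_N} \geq N^\gamma) \to 1 \qquad \text{as } N \to \infty.
\end{equation*}
\end{thm}

\begin{rmk}
Make time part of the state, and let a binary observation equal $1$ with probability $g_t(x)/2$.
This is a homogeneous hidden Markov model with likelihood bounded above and below, and our particle system is its bootstrap filter for the data $1, 1, \ldots$.
Since $S_T \geq T + H_T$, both bounds of \cite{JMR15} fail for it.
Theorem \ref{height_thm} restores them under the standing assumption.
\end{rmk}

The construction uses the fixed population size to favour whichever of two families is rare.
Each family periodically tries to produce reinforcements by a rare mutation.
Just before doing so, it tries to produce a decoy.
A large family succeeds, the decoy briefly fills almost the whole population, and too few ordinary particles remain for a reinforcement to appear.
A small family usually produces no decoy, and is reinforced.

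\begin{proof}[Proof of Theorem \ref{tall_thm}]
Fix an integer $J \geq 16$ with $2 - 15/J > \gamma$, and let $\rho := 4^J$.
Constants may depend on $J$.
The states are $\sA$, $\sB$, $\sD$ (decoy) and $\sR$ (reinforcement).
A \emph{step} takes $X_t$ to $X_{t+1}$ by selection followed by mutation, so that the new state counts are conditionally multinomial.
Unless stated otherwise, each state has potential $1$ and does not mutate.
We also use the potentials $\rho$ and $1/\rho$; dividing all potentials by $\rho$ gives $\eps = \rho^{-2}$.

Time is divided into consecutive epochs $k = 1, 2, \ldots$.
In epoch $k$ put $L := \rho^k$.
An \emph{attempt for $\sA$} consists of:
\begin{itemize}
\item[(i)] one step in which each child of an $\sA$ becomes $\sD$ with probability $L^{1-J}$;
\item[(ii)] $(2J-7)k$ steps in which $\sD$ has potential $\rho$;
\item[(iii)] one step in which each child of an $\sA$ becomes $\sR$ with probability $L^{4-J}$;
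\item[(iv)] $3Jk$ steps in which $\sD$ has potential $1/\rho$;
\item[(v)] $(J-4)k + 1$ steps in which $\sR$ has potential $\rho$;
\item[(vi)] one step in which the children of $\sD$ and $\sR$ become $\sA$.
\end{itemize}
An attempt for $\sB$ is defined symmetrically.
A \emph{round} consists of $J$ attempts for $\sA$, then $J$ attempts for $\sB$, then $L^{J-3}$ neutral steps.
The epoch consists of one step in which each child becomes $\sA$ or $\sB$ by a fair coin, followed by $L^{J-12}$ rounds.

Given $N$, consider the epoch for which $L^J \leq N < (\rho L)^J$.
Write $a$, $b$ and $d$ for the current numbers of $\sA$, $\sB$ and $\sD$, and $q := a/b$.
Put $\eta := L^{-1/16}$.
Call a step \emph{regular} if each state count differs from its conditional mean $\mu$ by at most $\eta \max(\mu, L^{1/4})$.
By Bernstein's inequality, a step is irregular with probability at most $8 \exp(-L^{1/8}/3)$.
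An attempt has $O(\log L)$ steps, so the factors $1 + O(\eta)$ which arise in it multiply to $1 + o(1)$.

\textbf{Step 1: one attempt.}
Suppose that an attempt for $\sA$ starts with $q \in [L^{-2}/2, 2L^2]$.
Say that it \emph{succeeds} if $d = 0$ at the end of (ii).
We claim that, outside an event of probability $C L^{11-J}$:
\begin{itemize}
\item a successful attempt multiplies $q$ by $(1+\rho)(1 + o(1))$;
\item an unsuccessful attempt multiplies $q$ by $1 + o(1)$;
\item the attempt is unsuccessful if it starts with $q \geq L^{-1/2}$.
\end{itemize}
Suppose that all its steps are regular.
Initially $a, b \geq L^{J-2}/3$, so $d/a \leq L^{3-J}$ after (i).
As long as the conditional means of $a$ and $b$ exceed $L^{1/4}$, a step of (ii) changes $q$ by a factor $1 + O(\eta)$, and takes $d/a$ to at most $(1 + 3\eta) \max(\rho d/a, L^{3-J})$.
By induction, $d/a \leq 2 L^{3-J} \rho^j \leq 2 L^{J-4}$ after $j$ steps of (ii), and the conditional means of $a$ and $b$ stay above $c L^2$.
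If $q \geq L^{-1/2}$ initially, then $d \geq c L^{1/2}$ after (i).
During (ii) the conditional mean of $d$ is at least its current value, so $d$ stays above $c L^{1/2}$.
This proves the third point.

If the attempt succeeds, step (iii) creates $(1 + o(1)) L^{4-J} a \geq c L^2$ reinforcements.
The counts of $\sA$, $\sB$ and $\sR$ stay above $c L^2$, and (v) multiplies the ratio of $\sR$ to $\sA$ by $(1 + o(1)) \rho L^{J-4}$.
This proves the first point.

For the second point, note that multinomial counts $a'$, $d'$ with cell probabilities $p_a$ and $p_d > 0$ satisfy
\begin{equation*}
\E\Big[ \frac{a'}{d'}; d' > 0 \Big] \leq 2 \E\Big[ \frac{a'}{d'+1} \Big] = \frac{2 p_a}{p_d} \big( 1 - (1 - p_d)^N \big) \leq \frac{2 p_a}{p_d}.
\end{equation*}
Apply this to each step of (i) and (ii), without assuming regularity.
Since $2^{2Jk} = L$, at the end of (ii) we have
\begin{equation*}
\E[a/d; d > 0] \leq 2 L^{J-1} (2/\rho)^{(2J-7)k} \leq 2 L^{7-J}.
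\end{equation*}
The probability that the attempt is unsuccessful and yet (iii) creates a reinforcement is therefore at most
\begin{equation*}
L^{4-J} \E[a; d > 0] \leq L^{4-J} N \, \E[a/d; d > 0] \leq C L^{11-J}.
\end{equation*}
If none is created, the bounds $d/a \leq C L^{J-4}$ and $a, b \geq c L^2$ persist through (iii) and (iv).
Each step of (iv) multiplies the mean of $d/a$, restricted to the regular event, by at most $2/\rho$.
So a decoy survives (iv) on that event with probability at most $C N L^{J-4} (2/\rho)^{3Jk} \leq C L^{-J}$.
Otherwise only $\sA$ and $\sB$ remain, and $q$ has changed by a factor $1 + o(1)$.
The claim is proved.

\textbf{Step 2: one round.}
Suppose that the neutral steps start with $q \in [L^{-2}/2, 2L^2]$.
The smaller count is a martingale started from some $a_0 \geq L^{J-2}/3$.
Reveal the children one at a time, and stop at the first generation in which the count has changed by $\eta a_0$.
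The increments are at most $1$, and the predictable variation is at most $2 a_0 L^{J-3}$.
By Freedman's martingale version of Bernstein's inequality \cite{Fre75}, such a change has probability at most $2 \exp(-c \eta^2 L)$.
Otherwise the neutral steps change $q$ by a factor $1 + o(1)$.

Now let a round start with $q \in [L^{-2}, L^2]$, and discard the exceptional events above.
Then $q$ is multiplied by $1 + \rho$ only when it is below $L^{-1/2}$, and divided by $1 + \rho$ only when it is above $L^{1/2}$.
All other changes amount to a factor $1 + o(1)$.
So the hypotheses on $q$ hold throughout the round, and if it starts with $q \in [2 L^{-2}, L^2/2]$ then it ends with $q \in [L^{-2}, L^2]$.

If it starts with $q < 2 L^{-2}$, the same conclusion holds provided that one attempt for $\sA$ succeeds.
Until one does, each attempt creates a decoy in (i) with probability at most $a L^{1-J} \leq C/L$.
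Hence all $J$ of them fail with probability at most $C L^{-J}$.
The case $q > L^2/2$ is symmetric.
Thus a round preserves $q \in [L^{-2}, L^2]$ with probability at least $1 - C L^{11-J}$.

\textbf{Step 3: the epoch.}
The first step of the epoch gives $q = 1 + o(1)$ with probability tending to one.
By a union bound over the $L^{J-12}$ rounds, both $\sA$ and $\sB$ are then present at the end of the epoch with probability at least $1 - C/L$.
They descend from different individuals at its start.
The epoch lasts more than $L^{2J-15} \geq c N^{2 - 15/J}$ steps, and we take $T_N$ to be its last generation.
\end{proof}

\section{Discussion}\label{discussion_sec}

Under the assumptions of Section \ref{limit_sec}, one deterministic clock describes the whole ancestral tree.
It gives the number of ancestors at intermediate depths, the coalescent at depths of order $N$, the height and the storage cost.
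For stratified and systematic resampling it also gives the variance of the log-likelihood estimate, a quantity which is routinely measured when particle Markov chain Monte Carlo is tuned.
The merger rate \eqref{sigma} involves the reproductive value $h_t$, and hence future observations, so it cannot be read from the current weights alone.

Theorem \ref{tall_thm} shows that the dependence between generations can change the order of the height.
Bounded weights ensure that two given children share a parent with probability at least of order $1/N$.
They do not ensure this for two children which are known to have descendants much later.

Our positive results have limitations.
They concern resampling at every step, with potentials which depend on the current state.
Condition \eqref{mixing} essentially requires a compact state space, and excludes the Gaussian example simulated in \cite{KJJS20}.
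Condition \eqref{smooth} excludes systematic resampling on finite state spaces.
We also do not know whether the exponent $2$ in Theorem \ref{tall_thm} is the worst possible.

\section*{Appendix}

Here we verify \eqref{resampling} for systematic resampling and prove Proposition \ref{variance_prop}.
When discussing a single step we condition on $\calF_{t-1}$ and omit the index $t$.

Consider stratified or systematic resampling.
Let $I$ be an interval, and let $Z$ be a function of $\lambda^N$ and $(X^{(i)}, \nu^{(i)})_{i \in I}$.
Keep $X$ fixed, replace $(\nu^{(i)})_{i \in I}$ by the counts of a stationary grid in consecutive intervals of lengths $(W^{(i)})_{i \in I}$, and average over the grid.
Call the result $Z^*$.

\begin{lem}\label{exchange_lem}
Assume \eqref{mixing} and \eqref{smooth}.
Suppose that the set $I^d$ of integers within distance $d$ of $I$ is contained in $[N]$.
Let $Z'$ be a function of $\lambda^N$ and $(X^{(i)}, \nu^{(i)})_{i \notin I^d}$, and let $|Z|, |Z'| \leq 1$.
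Then
\begin{equation*}
|\E[(Z - Z^*) Z']| \leq C e^{-c d}.
\end{equation*}
Consequently \eqref{resampling} holds, after decreasing $\eps$.
\end{lem}
\begin{proof}
By \eqref{smooth}, each $g(X^{(i)})$ is, with probability $\eps^2$, uniform on an interval of length $\eps$.
Call $k_0 := \lceil 5/\eps \rceil$ consecutive indices a \emph{group}.
A sum of $k_0$ such uniform variables has a continuous density, positive in the interior of an interval of length at least $5$.
So the law of the sum of $g(X^{(i)})$ over a group dominates $c_0$ times the uniform law on some interval $[\beta, \beta+2]$ with $\beta \geq 1$, where $c_0 > 0$ depends only on $\eps$.
On an enlarged probability space we can thus declare disjoint groups \emph{open}, independently and with probability $c_0$, so that the sum of an open group has that uniform law.

Inside $I^d$, take $\lfloor d/k_0 \rfloor$ disjoint groups on each side of $I$, and pair each left group with a right group.
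Condition on which groups are open, on the total sum of each pair, and on the $X^{(i)}$ outside the groups.
This determines $\lambda^N \in [\eps, 1]$ and leaves the pairs independent.
If both groups of a pair are open, the sum of the left group is conditionally uniform on an interval of length at most $2$.
Call the pair \emph{eligible} if both groups are open and this length is at least $1$.
Pairs are eligible independently, with probability $3 c_0^2/4$.
Call an eligible pair \emph{active} if the left sum lies in the initial subinterval of length $\lambda^N$, which has conditional probability at least $\eps/2$.
Then there is an active pair outside an event of probability $C e^{-cd}$.

Condition further on which pair is the first active one, and on all $X^{(i)}$ outside that pair.
The total weight $\sum_i W^{(i)}$ of its left group is now uniform on an interval of length exactly one.
Varying this weight translates the resampling intervals of $I$, and does not move those of the indices outside $I^d$.
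For systematic resampling, condition also on the common uniform variable.
For stratified resampling, condition on the $U_k$ of those strata $(k-1,k]$ which meet the interval of some index outside $I^d$.
Both groups have weight at least one, so none of these strata meets an interval of $I$.
In either case $Z'$ is now fixed, while $(\nu^{(i)})_{i \in I}$ has the law given by the stationary grid.
So $(Z - Z^*) Z'$ has mean zero on the event that an active pair exists, which proves the inequality.

Now let $R^{(i)} := \alpha_i (\nu^{(i)} - W^{(i)}) f(X^{(i)})$, so that $|R^{(i)}| \leq 2$ and $(R^{(i)})^* = 0$.
For each entry of a quadruple of indices, take its distance to the nearest of the other three entries, $0$ and $N+1$.
Let $d$ be the largest of these four distances.
The product of the four variables $R^{(i)}$ then has mean $O(e^{-cd})$.
At most $C (d+1)^4 |I|^2$ quadruples in $I^4$ have a given value of $d$.
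Summing over $d$ gives \eqref{resampling}.
\end{proof}

We record three related estimates.
First, let $Z_i$ and $Z_j$ be bounded variables as in the lemma, for intervals of length at most $k$ starting at $i$ and $j$.
With $\bar{\imath} := \min(i, N+1-i)$, and $\bar{\jmath}$ defined likewise, the lemma gives
\begin{equation}\label{covariance}
|\E[(Z_i - Z_i^*)(Z_j - Z_j^*)]| \leq C_k \big( e^{-c|i-j|} + e^{-c \max(\bar{\imath}, \bar{\jmath})} \big), \qquad |\E[Z_i - Z_i^*]| \leq C_k e^{-c \bar{\imath}}.
\end{equation}
Second, replacing the weights $W^{(i)}$ by $w(X^{(i)})$ moves the endpoints of $k$ consecutive intervals, relative to the first, by at most $C_k |\lambda^N - \lambda|$.
As the stationary grid has intensity one,
\begin{equation}\label{continuity}
\text{its counts in these intervals change with probability at most } C_k |\lambda^N - \lambda|.
\end{equation}
Third, let $F_k(y)$ be the mean of $R_1 R_{1+k}$ in the ideal step started from $y$. Then
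\begin{equation}\label{ideal_decay}
\|F_k\| \leq C e^{-ck}.
\end{equation}
Indeed, the normalisation is now fixed, so no pairing is needed in the proof of Lemma \ref{exchange_lem}.
One open group between $1$ and $1+k$, with sum in $[\beta, \beta + \lambda]$, makes $R_{1+k}$ conditionally centred given $R_1$.

For $z \in \mathbb{R}^N$ define the seminorm
\begin{equation*}
|z|_\ell := \frac{1}{N} \max \sum_a \Big| \sum_{i \in I_a} z_i \Big|,
\end{equation*}
where the maximum is over at most $\ell$ disjoint intervals, and $\ell \leq N$.
Suppose that $|z_i| \leq C$, or more generally $\E z_i^2 \leq C$, and that $\E(\sum_{i \in I} z_i)^2 \leq C |I|$ for every interval $I$.
Cut $[N]$ into blocks of length $k$.
The intervals $I_a$ consist of whole blocks and at most $2 \ell k$ further indices.
The Cauchy--Schwarz inequality gives $\E |z|_\ell \leq C k^{-1/2} + C (\ell k / N)^{1/2}$, and optimising over $k$,
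\begin{equation}\label{blocks}
\E |z|_\ell \leq C (\ell/N)^{1/4}.
\end{equation}
We also need to compare a generation with its parents.
Given an array $z$ indexed by generation $t$, let $\hat z_i$ be its sum over the children of $i$.
To each interval of children assign the indices strictly between the parents of its endpoints.
Disjoint intervals give disjoint intervals, and the children not accounted for have at most $2\ell$ parents.
Hence
\begin{equation}\label{parents}
|z|_\ell \leq |\hat z|_\ell + \frac{\max_i |z_i|}{N} \Big( 2 \ell \sum_i (\nu^{(i)})^2 \Big)^{1/2}.
\end{equation}
For bounded $z$ the last term has mean $O(\sqrt{\ell/N})$, by \eqref{resampling}.

Call a random variable \emph{small} if its mean absolute value tends to zero as $t \to \infty$ and $\ell/N \to 0$, uniformly in $T$ and over uniformly bounded test functions.
If $F$ depends on $k$ coordinates, write $F(Y_t)$ for the array with entries $F(Y_t^{(i)}, \ldots, Y_t^{(i+k-1)})$, the last $k-1$ entries being zero.

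\begin{lem}\label{averaging_lem}
In the standard cases, $|f(Y_t) - \pi_t f|_\ell$ and $\lambda_t^N - \lambda_t$ are small.
For stratified and systematic resampling, $|F(Y_t) - \Lambda_t F|_\ell$ is small for functions $F$ of any fixed number $k$ of coordinates.
\end{lem}
\begin{proof}
We may assume that $\pi_t f = 0$ and $\|f\| \leq 1$.
By \eqref{parents} and \eqref{split}, together with \eqref{blocks} applied to $\xi_t^{(i)}(f)$,
\begin{equation*}
\E[\zeta_{t-1,t} |f(Y_t)|_\ell \,|\, \calF_{t-1}] \leq |Q_t f(Y_{t-1})|_\ell + C (\ell/N)^{1/4}.
\end{equation*}
Iterating $n$ times and using \eqref{semigroup},
\begin{equation*}
\E[\zeta_{t-n,t} |f(Y_t)|_\ell] \leq C (1 - \eps^2)^n + C_n (\ell/N)^{1/4}.
\end{equation*}
For fixed $n$, Lemma \ref{zeta_lem} gives $\bbP(\zeta_{t-n,t} < 1/M_0) \to 0$.
Letting $n \to \infty$ last proves the first assertion.
Applying it to $K_t g_t$ in generation $t-1$, and using the independence in Step 1 of the algorithm, shows that $\lambda_t^N - \lambda_t$ is small.

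Now consider stratified or systematic resampling.
Offspring numbers are bounded, and any $j$ consecutive individuals have at least $\eps j - 2$ children.
So the sum $Z_i$ of the entries of $F(Y_t)$ over the children of $i$ is a bounded function of $(X^{(j)}, \nu^{(j)})_{i \leq j < i + k'}$, where $k'$ depends only on $k$ and $\eps$.
We may ignore the last $k'$ values of $i$.
Likewise $\calQ_t F$ depends on $k'$ coordinates.
Let $Z_i^\circ$ be defined as $Z_i^*$, but with weights $w(X^{(j)})$.
By \eqref{covariance}, the array $Z - Z^*$ satisfies \eqref{blocks}.
By \eqref{continuity}, $Z^* - Z^\circ = O(|\lambda^N - \lambda|)$.
The array $Z^\circ - \calQ_t F(Y_{t-1})$ is centred and $k'$-dependent, so it also satisfies \eqref{blocks}.
With \eqref{parents} we obtain
\begin{equation*}
\E |F(Y_t)|_\ell \leq \E |\calQ_t F(Y_{t-1})|_\ell + o(1).
\end{equation*}
Write $\calQ_{s,t} := \calQ_{s+1} \cdots \calQ_t$.
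For fixed $n$, iteration gives $\E |F(Y_t)|_\ell \leq \|\calQ_{t-2n,t} F\| + o(1)$.
It remains to show that
\begin{equation}\label{forgetting}
\|\calQ_{t-2n,t} F\| \leq C k / n \qquad \text{if } \Lambda_t F = 0 \text{ and } \|F\| \leq 1.
\end{equation}

Run $n$ ideal steps from $y$, ending at time $t$.
Because the grid is stationary, each tail of the input also undergoes an ideal step.
Hence $\calQ_{t-n,t} F(y)$ is the expected sum of $F$ over those windows of length $k$ which start at a descendant of the first individual.
Let $f(y_1)$ be the same expectation, restricted to windows lying entirely within that family.
It depends only on $y_1$, since the first family evolves autonomously, and $\|f\| \leq 1/\eps$.

The proof of Lemma \ref{survival_lem} uses only independent moves and unbiased offspring numbers, so it applies to ideal steps with $\zeta \equiv 1$.
The first family therefore survives with probability at most $C/n$.
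If it survives, at most $k$ windows have been omitted, so $\|\calQ_{t-n,t} F - f\| \leq C k/n$.
Integrating against $\Lambda_{t-n}$ gives $|\pi_{t-n} f| \leq C k/n$.
Finally apply $\calQ_{t-2n,t-n}$.
It has total mass at most $1/\eps$ and acts on $f$ as $Q_{t-2n,t-n}$, so \eqref{semigroup} gives \eqref{forgetting}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variance_prop}]
For multinomial and residual resampling, $0 \leq \vartheta_t \leq V_t \leq C$ by \eqref{V_multinomial}.
For the other schemes, \eqref{ideal_decay} shows that the series \eqref{V_systematic} converges absolutely and is bounded.
If $\Lambda_{t-1}$ is shift invariant, then in the ideal step from $\Lambda_{t-1}$,
\begin{equation*}
\E \sum_{k \leq \nu_1 + \cdots + \nu_n} F(y'_k, y'_{k+1}, \ldots) = n \Lambda_t F.
\end{equation*}
Composing $F$ with the shift changes the left side by at most $2\|F\|$, so $\Lambda_t$ is shift invariant as well.
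By induction $(R_i)$ is stationary, and $V_t = \lim_n n^{-1} \E(R_1 + \cdots + R_n)^2 \geq 0$.
The bound $e_t(\ell) \leq C$ now follows from \eqref{fourth}.

Write $\approx$ between two functions of an interval $I$ if the sum of their absolute differences over at most $\ell$ disjoint intervals, maximised and divided by $N$, is small.
By Lemma \ref{averaging_lem}, $m_{t-1}(I) \approx |I|$.
Put $R^{(i)} := (\nu^{(i)} - W^{(i)}) h_t(X^{(i)})$ and $R(I) := \sum_{i \in I} R^{(i)}$.
By \eqref{split},
\begin{equation*}
\E[\xi_t(I)^2 | \calF_{t-1}] = \sum_{i \in I} \Var_{K_t(Y_{t-1}^{(i)}, \cdot)}(w_t h_t) + \E[\zeta_{t-1,t}^2 R(I)^2 | \calF_{t-1}].
\end{equation*}
By Lemma \ref{averaging_lem}, the sum may be replaced by $|I|$ times the first term of \eqref{sigma}.
By \eqref{resampling}, dropping $\zeta_{t-1,t}^2$ costs at most $C |I| \, \E[(\lambda_t^N - \lambda_t)^2 | \calF_{t-1}]^{1/2}$.
It therefore suffices to prove that
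\begin{equation}\label{goal}
\E[R(I)^2 | \calF_{t-1}] \approx V_t |I| - \vartheta_t |I|^2 / N.
\end{equation}

\textbf{Case 1: multinomial and residual resampling.}
With $q^{(i)} := W^{(i)}$ or $\{W^{(i)}\}$ respectively, and with $0/0 := 0$,
\begin{equation}\label{multinomial_variance}
\E[R(I)^2 | \calF_{t-1}, X_t] = \sum_{i \in I} q^{(i)} h_t(X^{(i)})^2 - \frac{\big( \sum_{i \in I} q^{(i)} h_t(X^{(i)}) \big)^2}{\sum_{i=1}^N q^{(i)}}.
\end{equation}
The average $N^{-1} \sum_i |q^{(i)} - q_t(X^{(i)})|$ is small, and $\pi_{t-1} K_t q_t \geq c$.
For residual resampling, both facts use our assumption, which makes it uniformly unlikely that $w_t$ is close to an integer.
For $j = 0, 1, 2$, the array $(q_t h_t^j)(X^{(i)}) - \pi_{t-1} K_t(q_t h_t^j)$ has small seminorm, by \eqref{blocks} and Lemma \ref{averaging_lem}.
Substituting into \eqref{multinomial_variance}, which always lies in $[0, C|I|]$, gives \eqref{goal}.

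\textbf{Case 2: stratified and systematic resampling.}
Fix $n$ and expand $R(I)^2 = \sum_{i,j \in I} R^{(i)} R^{(j)}$.
By the first bound in \eqref{covariance}, the terms with $|i-j| > n$ contribute at most $C N e^{-cn} + C$ to the conditional mean, in total over disjoint intervals.
For $k \leq n$, the second bound in \eqref{covariance} and \eqref{continuity} give
\begin{equation*}
\E[R^{(i)} R^{(i+k)} | \calF_{t-1}] = F_k(Y_{t-1}^{(i)}, \ldots, Y_{t-1}^{(i+k)}) + O_n\big( e^{-c \bar{\imath}} + \E[|\lambda_t^N - \lambda_t| \,|\, \calF_{t-1}] \big).
\end{equation*}
The ends of the intervals affect $O_n(\ell)$ terms.
By Lemma \ref{averaging_lem}, each $F_k$ may be replaced by $\Lambda_{t-1} F_k$.
Letting $n \to \infty$ last, and using \eqref{ideal_decay} and \eqref{V_systematic}, we obtain \eqref{goal}.
\end{proof}

\end{document}
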